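# Analytical coordinate time at all post-Newtonian orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this letter, we obtain an exact expression of the coordinate time of a non-spinning binary in terms of the polar angle, valid for bound and unbound orbits of a local conservative dynamics. At every post-Newtonian order it becomes a finite elementary formula. We give its coefficients through fourth order, where we also include the nonlocal tail for bound orbits.

## Introduction

Compact binaries probe General Relativity (GR) through the timing of radio pulsars and the phasing of gravitational waves. Both require the instant at which the bodies reach a given orbital phase. For slow and well separated bodies, this is computed in the post-Newtonian (PN) approximation [1]. The conservative dynamics is local in time through 3PN order, and acquires a nonlocal tail term at 4PN order [2].

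The motion is usually given in quasi-Keplerian form, with the time $t$ and the polar angle $\varphi$ both depending on auxiliary anomalies. This form is known at 1PN [3], 2PN [4] and 3PN order [5], with extensions to aligned spins and unbound orbits [6]. It is also known at 4PN order, up to the oscillatory tail terms [7]. The complete 4PN frequencies were obtained in Ref. [8]. From 2PN order onwards the angular equation is transcendental, so these solutions determine $t(\varphi)$ only implicitly.

De Falco, Battista and Antoniadis [9] wrote $t(\varphi)$ explicitly at 1PN order, joining its branches by an accumulation function. De Falco and Gallo [10] reached 2PN order. Their time depends on the eccentric anomaly rather than on $\varphi$, and involves an accumulation function and a truncated infinite sum.

In this letter, we determine $t(\varphi)$ at all orders of the local dynamics. We show that, for a suitable eccentricity, it consists exactly of a Kepler equation whose true anomaly is proportional to $\varphi$, a linear term, and a sine series. At $n$PN order, with $n\ge2$, the series has at most $2n-3$ terms. The PN expansion converges uniformly from circular to hyperbolic orbits, and no accumulation function is needed.

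Our main tool is a map of the radial motion onto a harmonic oscillator. The idea comes from the comparison-equation method of Miller and Good [11], and is related to perturbative treatments of the Binet equation [12].

## Preliminaries

We consider two non-spinning bodies with total mass $M$ and symmetric mass ratio $\nu$, and set $G=M=c=1$. The relative orbit has polar coordinates $(r,\varphi)$, and $u:=1/r$. Momenta, the binding energy $E$ and the angular momentum $L$ are taken per unit reduced mass. Each power of $E$, $u$ or $L^{-2}$ counts as one PN order. We set $t=\varphi=0$ at a periastron.

Let the Hamiltonian be $H(p^2,p_r^2,u)$, with $p^2=p_r^2+L^2u^2$, and write the solution of $H=E$ as $p_r^2=\Phi(u;E,L)$. The action $\mathcal S=\int p_r\,{\rm d}r$ gives $t=\partial_E\mathcal S$ and $\varphi=-\partial_L\mathcal S$. Hence

$$
\left(\frac{{\rm d}u}{{\rm d}\varphi}\right)^2=V(u),\qquad \frac{{\rm d}t}{{\rm d}\varphi}=\frac{N(u)}{u^2},\tag{1}
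$$

where, with subscripts denoting partial derivatives,

$$
V=\frac{4u^4\Phi}{\Phi_L^2}=\frac{\Phi}{L^2}\left(1+\frac{H_{p_r^2}}{H_{p^2}}\right)^2,\qquad N=-\frac{u^2\Phi_E}{\Phi_L}=\frac{1}{2LH_{p^2}}.\tag{2}
$$

By a *local PN Hamiltonian* we mean a finite or convergent sum

$$
H=\frac{p^2}{2}-u+\sum_{n\ge1}H_n(p^2,p_r^2,u).\tag{3}
$$

Here $H_n$ is a homogeneous polynomial of degree $n+1$, in which $p_r^2$ always comes with a factor $u$. This class contains the Arnowitt-Deser-Misner (ADM) Hamiltonian through its local 4PN part [2], and its isotropic version [13].

We introduce $w:=L^2u$, $\mathcal E:=2EL^2$ and $\epsilon:=L^{-2}$. For bounded $(w,\mathcal E)$ and small $\epsilon$, the implicit function theorem gives the analytic functions

$$
\hat V:=L^4V=\mathcal E+2w-w^2+\sum_{n\ge1}\epsilon^nV_n,\qquad \hat N:=LN=1+\sum_{n\ge1}\epsilon^nN_n,\tag{4}
$$

where $V_n$ and $N_n$ are polynomials in $w$ and $\mathcal E$.

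To bound their degrees, we assign weight $1$ to $w$ and weight $-2$ to $\epsilon$. The energy equation reads

$$
L^2p^2=\mathcal E+2w-2\sum_n\epsilon^nH_n(L^2p^2,L^2p^2-w^2,w).
$$

By induction, all terms of $L^2p^2$ have weight at most $1$. Then $2H_{p^2}-1$ and $H_{p_r^2}$ have weight at most $-1$, and Eq. (2) yields

$$
\deg_wV_n\le2n+1,\qquad \deg_wN_n\le2n-1.\tag{5}
$$

Equations (1), (4) and (5) also hold through 3PN order in modified harmonic coordinates [5].

## Analytical expression of time

### Exact formula

We first make no PN expansion. Let $u_+>0$ be the periastron and $u_-<u_+$ the adjacent zero of $V$. We assume that

$$
V=(u_+-u)(u-u_-)W(u),
$$

with $W$ and $N$ analytic and positive on $\mathcal I:=[\min(0,u_-),u_+]$. The orbit is bound, marginally bound or unbound when $u_-$ is positive, zero or negative, respectively.

The substitution $2u=u_++u_-+(u_+-u_-)\cos\psi$ gives ${\rm d}\psi/{\rm d}\varphi=\sqrt W$. We define

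$$
K:=\frac1\pi\int_0^\pi\frac{{\rm d}\psi}{\sqrt W},\qquad \chi:=\frac{\varphi}{K}.\tag{6}
$$

The function $\chi(\psi)$ is analytic, has positive derivative, and is odd about the points $(0,0)$ and $(\pi,\pi)$. Thus $\cos\chi$ is even in $\psi$ about both $0$ and $\pi$, and is an analytic function $Y(u)$ on $[u_-,u_+]$. We have $Y'>0$, including at the endpoints, where $Y'$ is proportional to $({\rm d}\chi/{\rm d}\psi)^2$.

For bound orbits, imaginary values of $\psi-\pi$ continue $Y$ analytically to $[0,u_-]$:

$$
Y(u)=-\cosh\left(\frac1K\int_u^{u_-}\frac{{\rm d}u'}{\sqrt{-V}}\right).
$$

Here too $Y'>0$. We now define the eccentricity by

$$
e:=-\frac1{Y(0)},\qquad \eta:=e^2-1.\tag{7}
$$

Bound orbits have $0<e<1$, and marginally bound ones have $e=1$. Unbound orbits have $Y(0)=\cos(\varphi_\infty/K)$, where $\varphi_\infty$ is the asymptotic angle. For them we assume $\varphi_\infty>\pi K/2$, which holds in the PN regime and gives $e>1$.

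The variable $z:=1+eY(u)=1+e\cos\chi$ has an analytic inverse $u=Z(z)$, with $Z(0)=0$ and $Z'>0$. The first of Eqs. (1) becomes

$$
K^2V(Z)=Z'^2\,Q,\qquad Q:=\eta+2z-z^2.\tag{8}
$$

Since the only zero of $Z$ is the simple one at $z=0$, the second becomes

$$
\frac{{\rm d}t}{{\rm d}\chi}=\frac{KN(Z)}{Z^2}=\frac A{z^2}+\frac Bz+R(z).\tag{9}
$$

The remainder $R$ is analytic on $[1-e,1+e]$, and

$$
A=\frac{KN(0)}{Z'(0)^2},\qquad B=K\left[\frac{N'(0)}{Z'(0)}-\frac{N(0)Z''(0)}{Z'(0)^3}\right].
$$

We can therefore write

$$
R(1+e\cos\chi)=g+\sum_{k\ge1}k\,d_k\cos k\chi,\tag{10}
$$

with exponentially decaying $d_k$. Setting $I_j:=\int_0^\chi z^{-j}{\rm d}\chi$ and integrating Eq. (9), we obtain the exact formula

$$
\boxed{\,t(\varphi)=AI_2(\chi)+BI_1(\chi)+g\chi+\sum_{k\ge1}d_k\sin k\chi.\,}\tag{11}
$$

The two integrals are the Newtonian ones. They obey $\eta I_2=e\sin\chi/z-I_1$, as differentiation shows. With $\tau:=\tan(\chi/2)$, we have

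$$
I_1=\frac2{\sqrt\eta}\,{\rm artanh}\left(\sqrt{\frac{e-1}{e+1}}\,\tau\right)\quad(e>1),
$$

while $I_1=\tau$ and $I_2=\tau/2+\tau^3/6$ for $e=1$.

For $e<1$ we have $I_1=U/\sqrt{-\eta}$, where the eccentric anomaly can be written as [14]

$$
U=\chi-2\arctan\frac{\beta\sin\chi}{1+\beta\cos\chi},\qquad \beta:=\frac{e}{1+\sqrt{1-e^2}}.
$$

Because $\beta<1$, this expression is smooth for all real $\chi$. Defining $S:=A/\eta$ and $T:=(B-S)/\sqrt{-\eta}$, we find for bound orbits

$$
\boxed{\,t(\varphi)=T\,U+S\,\frac{e\sin\chi}{1+e\cos\chi}+g\chi+\sum_{k\ge1}d_k\sin k\chi.\,}\tag{12}
$$

### Post-Newtonian expansion

We now use the rescaled functions (4), so that $w=Z(z)$, and expand

$$
Z=z+\sum_n\epsilon^nZ_n,\qquad K=1+\sum_n\epsilon^nK_n,\qquad \eta=\mathcal E+\sum_n\epsilon^n\eta_n,
$$

with $Z_n(0)=0$. Let $Q_0:=\mathcal E+2z-z^2$ and $\mathcal Lf:=Q_0'f-2Q_0f'$. At order $n$, Eq. (8) reads

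$$
\mathcal LZ_n+2K_nQ_0-\eta_n=\Sigma_n.\tag{13}
$$

The source $\Sigma_n$ is the coefficient of $\epsilon^n$ in $Z'^2Q-K^2\hat V(Z)$, evaluated with the lower-order terms of $Z,K,\eta$ only. On monomials,

$$
\mathcal Lz^j=2(j-1)z^{j+1}-2(2j-1)z^j-2j\mathcal E\,z^{j-1}.\tag{14}
$$

The system is thus triangular. Starting from the highest power, the coefficient of $z^{j+1}$ in Eq. (13) fixes that of $z^j$ in $Z_n$, for $j\ge2$. The coefficients of $z^2$, $z$ and $1$ then fix $K_n$, $Z_n'(0)$ and $\eta_n$, in this order. We divide only by integers, so the solution is polynomial in $\mathcal E$. In particular, it is regular at both $e=0$ and $e=1$.

By Eq. (5) and induction, $\Sigma_n$ has degree at most $2n+1$ and $Z_n$ at most $2n$. In the function

$$
\mathcal F(z):=K\hat N(Z)\frac{z^2}{Z^2}=\frac{A+Bz+z^2R}{L^3},\tag{15}
$$

the coefficient of $\epsilon^n$ therefore has degree at most $2n-1$. It follows that *at $n$PN order, only the harmonics $k\le2n-3$ occur in Eq. (11)*. At 1PN order $R$ vanishes, and we recover the Kepler equation of Ref. [3], with $e$ equal to its angular eccentricity.

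To prove convergence, we fix any bound $|\mathcal E|\le\mathcal E_*$ and set $\rho:=6+4\sqrt{\mathcal E_*}$. We work in the Banach algebra of power series with norm $\|f\|=\sum_j|f_j|\rho^j$, and give $Z$ the norm $\|zZ'\|$. The map

$$
(Z,K,\eta)\mapsto K^2\hat V(Z)-Z'^2Q
$$

is analytic near $(z,1,\mathcal E)$, jointly with the parameters $(\mathcal E,\epsilon)$. It vanishes there for $\epsilon=0$, and its differential is the left-hand side of Eq. (13).

The first term of Eq. (14) is an isomorphism from series starting at $z^2$ onto series starting at $z^3$. Relative to it, the other two terms have norm at most

$$
\frac3\rho+\frac{2\mathcal E_*}{\rho^2}\le\frac58 .
$$

A Neumann series thus inverts the equations for the powers $z^3,z^4,\dots$, and the remaining three equations are triangular. The differential has a bounded inverse, uniformly in $\mathcal E$.

By the analytic implicit function theorem, $Z$, $K$, $\eta$ and $\mathcal F$ are analytic in a disc $|\epsilon|\le\epsilon_0$ common to all $|\mathcal E|\le\mathcal E_*$. For real orbits $\rho>1+e$, and $w=Z(1+e\cos\chi)$ solves Eq. (1). The series therefore sum to the exact solution.

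Cauchy's estimates bound the errors of the $n$PN truncations of $K$, $\eta$ and $\mathcal F$ by $C(\epsilon/\epsilon_0)^{n+1}$ for $\epsilon\le\epsilon_0/2$, with $C$ independent of $n$ and $\mathcal E$. Moreover, ${\rm d}t/{\rm d}\chi=L^3\mathcal F/z^2$ with $\mathcal F=1+{\rm O}(\epsilon)$. At given $K$ and $e$, the *relative* error of the truncated time obeys a bound of the same form, for every $\chi$ and uniformly across $e=1$.

### Coefficients known to all orders

For the Hamiltonians (3), we have $\Phi=P_0(E)+P_1(E)u+{\rm O}(u^2)$ and $\Phi_L=-2Lu^2[1+{\rm O}(u)]$. Evaluating Eq. (8) at $z=0$ gives

$$
S=\frac{N(0)}{KV(0)}=\frac{L}{2KP_0}\frac{{\rm d}P_0}{{\rm d}E}.
$$

Equations (2), (8) and (9) also imply, for bound orbits,

$$
\left(\frac A{z^2}+\frac Bz+R\right)\frac{{\rm d}z}{\sqrt{-Q}}=-\frac{\partial\sqrt{-\Phi}}{\partial E}\frac{{\rm d}u}{u^2}.
$$

Comparing the residues at the origin, we get $T=\partial_E\big[P_1/(2\sqrt{-P_0})\big]$.

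In GR, special relativity fixes $P_0$ and the first post-Minkowskian dynamics fixes $P_1$. With $h:=1+\nu E$ and $\gamma:=1+E+\nu E^2/2$, they read [13]

$$
P_0=\frac{\gamma^2-1}{h^2},\qquad P_1=\frac{2(2\gamma^2-1)}h.\tag{16}
$$

Hence, to all PN orders and for any mass ratio,

$$
T=\frac{h\gamma(3-2\gamma^2)}{(1-\gamma^2)^{3/2}},\qquad S=\frac LK\left(\frac{h\gamma}{\gamma^2-1}-\frac\nu h\right).\tag{17}
$$

We recognise in $2\pi T$ the known $L$-independent part of the radial period [13].

The constant $K$ and the period $2\pi(T+g)$ are gauge invariant. So is $e$ for unbound orbits, since the scattering angle is $2K\arccos(-1/e)-\pi$. The PN coefficients of $K$ and $\eta$ are polynomials in $\mathcal E$, so their invariance extends to both signs of the energy. Among canonically equivalent Hamiltonians (3) with the same free limit, *only the $d_k$ depend on the coordinates*.

### Explicit coefficients through 4PN order

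In isotropic coordinates, $\Phi=\sum_jP_j(E)u^j-L^2u^2$. Let $x:=2E$, and let a dot denote ${\rm d}/{\rm d}x$. Then $V=\Phi/L^2$ and $N=L^{-1}\sum_j\dot P_ju^j$. Besides Eq. (16), the local 4PN dynamics requires

$$
\begin{aligned}
P_2&=\frac{3(5\gamma^2-1)}{2h},\\
P_3&=\tfrac{17}2-5\nu+\left(9-\tfrac{91}4\nu+\tfrac{13}4\nu^2\right)x+\left(\tfrac94-\tfrac{1021}{80}\nu+9\nu^2-\tfrac{29}{16}\nu^3\right)x^2,\\
P_4&=8+\left(\tfrac{41\pi^2}{32}-\tfrac{160}3\right)\nu+\tfrac72\nu^2\\
&\quad+\left[\tfrac{129}{16}+\left(\tfrac{33601\pi^2}{6144}-\tfrac{4057}{45}\right)\nu+\left(\tfrac{307}6-\tfrac{41\pi^2}{64}\right)\nu^2-3\nu^3\right]x,\\
P_5&=6+\left(\tfrac{14173\pi^2}{6144}-\tfrac{3707}{360}\right)\nu+\left(\tfrac{2579}{24}-\tfrac{205\pi^2}{64}\right)\nu^2-\tfrac94\nu^3.
\end{aligned}\tag{18}
$$

These inputs encode known results. They follow by equating Eq. (19) below with the local 4PN periastron advance [6–8].

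We define

$$
\ell^2:=L^2-P_2,\qquad u_0:=\frac{P_1}{2\ell^2},\qquad \eta_0:=\frac{4P_0\ell^2}{P_1^2},\qquad \lambda_j:=\frac{P_ju_0^{j-2}}{\ell^2},
$$

where $\lambda_j$ is of $(j-1)$PN order. For $y:=u/u_0$, the orbit obeys

$$
\frac{L^2}{\ell^2}\left(\frac{{\rm d}y}{{\rm d}\varphi}\right)^2=\eta_0+2y-y^2+\lambda_3y^3+\lambda_4y^4+\lambda_5y^5.
$$

We apply Eqs. (13) and (14) with $\mathcal E\to\eta_0$ and $K\to K\ell/L$. Writing $y=\sum_j\zeta_jz^j$, we find

$$
\begin{aligned}
\zeta_4&=-\tfrac16\lambda_5,\qquad \zeta_3=-\tfrac14\lambda_4-\tfrac7{12}\lambda_5+\tfrac3{16}\lambda_3^2,\\
\zeta_2&=-\tfrac12\lambda_3-\tfrac54\lambda_4-\tfrac{35+8\eta_0}{12}\lambda_5-\left(\tfrac{65}{16}+\eta_0\right)\lambda_3^2,\\
\zeta_1&=1+(3+\eta_0)\lambda_3+\tfrac{15+8\eta_0}2\lambda_4+\tfrac{105+80\eta_0+8\eta_0^2}6\lambda_5+\left(\tfrac{123}8+7\eta_0\right)\lambda_3^2,
\end{aligned}
$$

together with

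$$
K=\frac L\ell\left[1+\tfrac32\lambda_3+\tfrac{3(5+\eta_0)}4\lambda_4+\tfrac{5(7+3\eta_0)}4\lambda_5+\tfrac{15(7+\eta_0)}{16}\lambda_3^2\right],\tag{19}
$$

$$
e^2=1+\eta_0\left[1-(3+2\eta_0)\lambda_3-\tfrac{15+13\eta_0}2\lambda_4-\tfrac{105+115\eta_0+16\eta_0^2}6\lambda_5-\tfrac{51+\eta_0-24\eta_0^2}8\lambda_3^2\right].\tag{20}
$$

The regular part of Eq. (9) then gives

$$
\begin{aligned}
g&=\frac KL\left[\dot P_2+u_0\dot P_3+\frac{3+\eta_0}2u_0^2\dot P_4+\frac{\lambda_3+3\lambda_4}{2u_0}\dot P_1+\frac{4\lambda_4+12\lambda_5+3\lambda_3^2}{8u_0^2}\dot P_0\right],\\
d_1&=\frac{eK}L\left[u_0\dot P_3+2u_0^2\dot P_4+\frac{\lambda_4\dot P_1}{4u_0}+\frac{\lambda_5\dot P_0}{3u_0^2}\right],\qquad d_2=\frac{e^2K}{4L}u_0^2\dot P_4.
\end{aligned}\tag{21}
$$

All other $d_k$ vanish at this order. Equations (12) and (17)–(21) constitute the local 4PN coordinate time in isotropic coordinates.

### ADM and harmonic coordinates

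Solving the 3PN ADM Hamiltonian [2,5] for $p^2$ gives

$$
p^2=F_0(u,E)+u\left(F_1p_r^2+F_2p_r^4+F_3p_r^6\right),\qquad F_1=f_0+f_1u+f_2u^2,
$$

where $f_2$ does not depend on $E$ and

$$
\begin{aligned}
f_0&=\nu+\tfrac12\nu(1-2\nu)x+\tfrac14\nu^2(3\nu-1)x^2,\\
f_1&=\nu(1-\nu)+\nu\left(\nu^2+\tfrac34\nu-\tfrac{13}8\right)x,\\
F_2&=\tfrac34\nu^2(1-\nu x)-\left(\tfrac56\nu+\tfrac{14}3\nu^2+\nu^3\right)u,\qquad F_3=\tfrac58\nu^3.
\end{aligned}
$$

We remove $F_1$ by the change of radius ${\rm d}\bar r/\bar r={\rm d}r/(r\sqrt{1-uF_1})$, that is,

$$
r=\bar r+\sigma,\qquad \sigma=\frac{f_0}2+\frac{4f_1+f_0^2}{16\bar r}+\frac{f_2}{6\bar r^2}.
$$

Since $t=\partial_E\mathcal S$, this contributes $-p_r\partial_E\sigma$ to the time. Dropping the bars, $F_2$ becomes $b_0+b_1u$, with

$$
b_0=\tfrac34\nu^2(1-\nu x),\qquad b_1=-\tfrac56\nu-\tfrac{14}3\nu^2-\tfrac58\nu^3.
$$

The remaining anisotropic terms start at 2PN order, so they act linearly. They add $\frac12\int(b_0up_r^3+b_1u^2p_r^3+F_3up_r^5)\,{\rm d}r$ to $\mathcal S$. We reduce this integral with the identity, valid to 1PN accuracy,

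$$
\frac{{\rm d}}{{\rm d}r}\left(u^mp_r^{j}\right)=u^{m+1}p_r^{j-2}\left[j\left(P_0+\tfrac12P_1u\right)-(m+j)p_r^2\right].
$$

The result is a change of the isotropic potential, which brings it to the values (16) and (18), plus a boundary term $\mathcal G(r,p_r,E)$ given by

$$
\begin{aligned}
-\frac{2\mathcal G}{p_r}={}&b_0\left(\tfrac13p_r^2+P_0+\tfrac14P_1u\right)+b_1u\left(\tfrac14p_r^2+\tfrac38P_0+\tfrac18P_1u\right)\\
&+F_3\left(\tfrac15p_r^4+\tfrac13P_0p_r^2+\tfrac18P_1up_r^2+P_0^2+\tfrac7{16}P_0P_1u+\tfrac1{16}P_1^2u^2\right).
\end{aligned}
$$

The dependence of $\mathcal G$ on $E$ and $L$ through $p_r$ merely replaces $r$ by $r+\partial\mathcal G/\partial p_r$ in both $t(r)$ and $\varphi(r)$, and so cancels from $t(\varphi)$. Differentiating at fixed $(r,p_r)$, we obtain

$$
t_{\rm ADM}-t_{\rm iso}=\partial_E(\mathcal G-p_r\sigma)=p_r\left[-\frac{\nu(2-\nu)}4+\frac{\nu^2(1-\nu)}8x+\frac{\nu(9+4\nu)}8u+\frac{\nu^3}{24}p_r^2\right].
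$$

To the required accuracy, $p_r=P_1e\sin\chi/(2\ell)$ and $u=z/L^2$. The 3PN ADM coefficients are therefore

$$
\begin{aligned}
d_1&=\frac eL\left[-\frac{\nu(2-\nu)}4-\left(\nu-\tfrac78\nu^2+\tfrac7{32}\nu^3\right)x+\frac{9-\frac{185}8\nu+\frac92\nu^2+\frac1{32}\nu^3}{L^2}\right],\\
d_2&=\frac{e^2\nu(9+4\nu)}{16L^3},\qquad d_3=-\frac{e^3\nu^3}{96L^3}.
\end{aligned}\tag{22}
$$

They agree with the result of eliminating the anomalies perturbatively from the parametrization of Ref. [5].

At 2PN order, the harmonic position differs from the ADM one by a radial term and by $-\frac94\nu p_r\boldsymbol p$ [4]. The latter adds $\frac94\nu p_r$ to $t(\varphi)$. In harmonic coordinates, the 2PN time is thus Eq. (12) with the single harmonic $d_1=\nu(7+\nu)e/(4L)$ and with $g=(15-6\nu)/(2L)$.

### The 4PN tail

The conservative 4PN dynamics is completed by [2]

$$
H_{\rm tail}=-\frac\nu5J_{ij}(t)\,{\rm Pf}_{2r(t)}\int\frac{{\rm d}t'}{|t-t'|}J_{ij}(t').\tag{23}
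$$

Here Pf is the Hadamard partie finie, and $J_{ij}$ is the third derivative of the trace-free part of $r^ir^j$ along the Kepler flow. At this order, Eq. (23) has the same form in ADM and isotropic coordinates. We treat it as a first-order perturbation of an ellipse with $0<e<1$, following the Delaunay approach of Refs. [8,15].

Let $(l,\varpi)$ be the mean anomaly and the periastron angle. Their conjugate momenta are $\Lambda=(-2E)^{-1/2}$ and $L$, and $e^2=1-L^2/\Lambda^2$ at this accuracy. The real Hansen coefficients are defined by

$$
(r/\Lambda^2)^\alpha{\rm e}^{im(\varphi-\varpi)}=\sum_{k\in\mathbb Z}X_k^{\alpha,m}(e)\,{\rm e}^{ikl}.
$$

For two instants, planarity gives $J_{ij}J'_{ij}=\sum_{m=0,2}a_m{\rm Re}(J_mJ_m'^*)$, with $a_0=1/6$, $a_2=1/2$ and

$$
J_m=\frac{{\rm d}^3}{{\rm d}t^3}\left(r^2{\rm e}^{im\varphi}\right)=-i\sum_kj_{mk}{\rm e}^{i(kl+m\varpi)},\qquad j_{mk}:=\frac{k^3X_k^{2,m}}{\Lambda^5}.
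$$

The partie finie integral multiplies a mode of frequency $\omega$ by $-2\ln(2|\omega|r\,{\rm e}^{\gamma_{\rm E}})$, where $\gamma_{\rm E}$ is Euler's constant. The $\ln r$ part is local. Since $J_{ij}J_{ij}=\frac83(2Eu^4+2u^5+11L^2u^6)$, the Fourier coefficients of $J_{ij}J_{ij}\ln r$ are

$$
D_k=\frac83\frac{\partial}{\partial\alpha}\left\{\Lambda^{2\alpha-10}\left[2X_k^{\alpha-5,0}-X_k^{\alpha-4,0}+11(1-e^2)X_k^{\alpha-6,0}\right]\right\}_{\alpha=0}.
$$

The remaining part has a symmetric kernel, so its variation is twice that of one factor. The perturbing force is thus generated by

$$
\delta H=\sum_{m,k,k'}C_{mkk'}\cos\left(kl+m\varpi-k'\bar l-m\bar\varpi\right),
$$

where $C_{0k0}=\frac25\nu D_k$, $C_{2k0}=0$, and

$$
C_{mkk'}=\frac{4\nu}5a_m\,j_{mk}\,\bar j_{mk'}\ln\frac{2|k'|{\rm e}^{\gamma_{\rm E}}}{\bar\Lambda^3}\qquad(k'\ne0).
$$

Barred quantities are held fixed under differentiation and then set equal to the unbarred ones.

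Let $q:=k-k'$, $s_q:=\sin(ql)/q$ and $s_0:=l$, and let a prime on a sum exclude $q=0$. Hamilton's equations integrate to

$$
\begin{aligned}
\delta\Lambda&=-\Lambda^3{\sum}'\frac kq\,C\cos ql,&\delta L&=-\Lambda^3{\sum}'\frac mq\,C\cos ql,\\
\delta\varpi&=\Lambda^3\sum s_q\,\partial_LC,&\delta l&=\Lambda^3\sum s_q\,\partial_\Lambda C+3\Lambda^2{\sum}'\frac k{q^2}\,C\sin ql.
\end{aligned}\tag{24}
$$

The last sum comes from the variation of the mean motion $\Lambda^{-3}$. With these integration constants, $E$ and $L$ are the orbital averages of the local energy and of $p_\varphi$. The sums converge absolutely, because the Hansen coefficients and their derivatives decay exponentially for $e<1$.

On the ellipse, $\partial\varphi/\partial l=\Lambda^3z^2/L^3$ and $\partial\varphi/\partial e=(1+z)\sin\chi/(1-e^2)$. The time shift at fixed angle is $-\delta\varphi/({\rm d}\varphi/{\rm d}t)$. Therefore, the term to be added to Eq. (12) is

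$$
t_{\rm tail}(\varphi)=-\Lambda^3\delta l-\frac{L^3}{z^2}\left[\delta\varpi+\frac{(1+z)\sin\chi}e\left(\frac{\delta\Lambda}\Lambda-\frac{\delta L}L\right)\right],\tag{25}
$$

with $l=U-e\sin U$. This is the strict 4PN correction over a fixed number of revolutions, with no expansion in the eccentricity. It contains both the secular terms ($q=0$) and the oscillatory ones.

## Discussion and conclusions

Equation (11) extends the analytical coordinate time from the 1PN and 2PN levels of Refs. [9,10] to every order of the local dynamics, and from bound orbits to unbound ones. The decisive step is the choice (7) of the eccentricity, which places the zero of $1+e\cos\chi$ exactly at $r=\infty$. Relativistic corrections then produce no higher powers of $1/(1+e\cos\chi)$, and each new order costs one triangular linear system.

Timing models also need the inverse function $\varphi(t)$, for which Fourier-Bessel series exist at 3PN order [16]. For the local dynamics, Eq. (11) reduces this problem to the classical Kepler equation. By Eq. (15), the quantity $\vartheta:=\max_{0\le z\le1+e}|\mathcal F(z)/\mathcal F(0)-1|$ is ${\rm O}(\epsilon)$, uniformly in the eccentricity. Given a time $t_*$, we define

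$$
I_2(\chi_0)=\frac{t_*}A,\qquad I_2(\chi_{j+1})=I_2(\chi_j)+\frac{t_*-t(K\chi_j)}A .
$$

Each step solves a Newtonian Kepler equation. Since ${\rm d}t/{\rm d}I_2=A\,\mathcal F(z)/\mathcal F(0)$, the mean value theorem gives $|t(K\chi_j)-t_*|\le\vartheta^{j+1}|t_*|$. Every step therefore gains one PN order, at all times.

Our results have three limitations. The convergence proof concerns a given Hamiltonian (3), not the full PN series of GR. The nonlocal sector is included only at 4PN order and for bound orbits, as a convergent series rather than in closed form. Radiation reaction is neglected.

On the other hand, the exact formula uses only Eq. (1) and the stated assumptions on $V$ and $N$. It thus applies without a weak-field expansion, and also to aligned spins, adiabatic tides and modified theories of gravity whenever those assumptions hold.
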